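# Tensor Network Simulation of Dynamic Circuits with Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor network simulators of dynamic circuits compress each execution branch many times. The resulting errors can grow exponentially even when every exact branch state is weakly entangled. We give a simulator for matrix product states and tree tensor networks whose error is bounded in advance by the Schmidt spectra of the exact states. Its compression step shrinks the retained Schmidt coefficients.

With $T$ compressions and bond dimension $4T\chi$, the infidelity of the full classical-quantum output is at most four times the summed, Born-averaged weight of the exact states beyond Schmidt rank $\chi$. The order $T\chi$ is optimal among deterministic rules that see only the simulated states, while maximum-overlap compression needs order $T^2\chi$. We also prove that dynamic circuits whose branches have logarithmic Rényi entanglement of any fixed order $\alpha<1$ can be sampled in polynomial time. For unitary circuits, this confirms a suggestion of Van den Nest. None of the error bounds depends on the number of measurements.

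## I. Introduction

Mid-circuit measurements and classical feedforward underlie error correction, teleportation and shallow state preparation. Measurements also remove entanglement, so dynamic circuits are natural targets for tensor network simulation. Fulginiti, Poggiali and Mendl [1] recently developed such a simulator for Matrix Product States (MPS) and Tree Tensor Networks (TTN). It compresses each branch by maximizing an overlap, and it either samples one branch or keeps the $M$ most probable ones. Accuracy is estimated by a product of partial fidelities, but no error bound is proved.

Low entanglement does not obviously give such a bound. After the first truncation, the simulator compresses its own approximation, whose spectrum can differ from the exact one. Earlier errors can then displace the Schmidt components that matter. Measurements add a second difficulty, because renormalizing an unlikely branch magnifies its error.

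In this work, we overcome both difficulties. Let $T$ be the number of single-edge compressions and $D$ the bond dimension. Let $\bar\varepsilon$ be the weight of the *exact* branch states beyond Schmidt rank $\chi$, averaged over branches and summed over compressions. We prove the following.

1. **Linear error accumulation.** A shrinkage step gives infidelity at most $\bar\varepsilon/\big(1-\sqrt{T\chi/(D+1)}\big)^2$ when $D+1>T\chi$ (Theorem 1 and Corollary 1).
2. **Low entanglement implies efficient simulation.** If the branch average of $e^{S_\alpha}$ is at most $R$ for some $\alpha\in[\frac12,1)$, the infidelity is at most $T\,(R/(D+1))^{(1-\alpha)/\alpha}$. A polynomial $R$ at any fixed order $\alpha<1$ gives polynomial running time (Corollaries 2 and 3).
3. **Matching lower bounds.** To guarantee infidelity $O(\bar\varepsilon)$, every deterministic compression rule needs $D=\Omega(T\chi)$. Truncation by singular value decomposition (SVD) needs $D=\Theta(T^2\chi)$ (Theorems 2 and 3).

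All results are analytical, and we report no numerical experiments.

## II. Related Works

The simulator of [1] extends the density matrix renormalization group (DMRG) circuit method of [2]. Vidal [3] proved that circuits with polynomial *exact* Schmidt rank are efficiently simulable, and [4] extends this to trees. Verstraete and Cirac [5] showed that a state with logarithmic Rényi entropy of order $\alpha<1$ has an accurate MPS description. That result does not say how to compute the description from a circuit. Van den Nest [6] proved that universal quantum computation is possible with vanishing entropy of every order $\alpha\ge1$. He suggested that an analogue of Vidal's theorem might hold for $\alpha<1$. Corollary 3 proves this, also in the presence of measurements and feedforward.

The standard rigorous error bounds for truncated evolution use the weights discarded during the run. Napp et al. [7] give such a bound for dynamics with measurements. These weights belong to the simulated states, and the naive attempt to express them through the exact states loses an exponential factor [8], [9].

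Kim et al. [9] avoid this loss for long-range Hamiltonian dynamics by tracking the order-$1/2$ entropy of the approximate state. They show that bond dimension $e^{O(\tilde Jt)}n^5/\epsilon^4$ suffices for error $\epsilon$, where $\tilde J$ bounds the entangling strength across a cut. Their guarantee depends on how much entanglement the interactions could create. Ours depends on how much is actually present, so it remains useful at long times when measurements keep entanglement low.

In numerical analysis, Bachmayr and coauthors [10], [11] use soft thresholding to integrate Schrödinger equations with ranks comparable to those of best approximations. They iterate a contraction on each time interval and do not treat measurements. Ref. [11] also reports that explicit step-truncation schemes can require rank factors of the order of the inverse time step, an effect similar to our lower bound.

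Three of our ingredients have earlier sources.

- The shrinkage formula is that of Liberty's Frequent Directions algorithm [12], where it controls the covariance error of a stream of rows.
- Liu and Barber [13] showed that hard thresholding in sparse and low-rank optimization needs a rank overhead quadratic in the condition number, while optimal thresholding needs a linear one. This result motivated our separation between $T^2$ and $T$.
- Sharing one state among several shots is the shot-branching technique of [14].

Our contribution is the stability analysis under arbitrary gates and adaptive measurements, together with its consequences and the lower bounds for circuits. We know of no earlier simulation guarantee for general circuits that assumes only approximate low rank, or low Rényi entropy, of the exact states.

## III. Preliminaries

This section fixes notation for branches (Sec. III-A), tensor networks (Sec. III-B), and the spectral quantities in our bounds (Sec. III-C).

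### A. Dynamic circuits and branch vectors

**Definition III.1 (Dynamic circuit).** A dynamic circuit is a sequence of $L$ operations on $n$ qubits initialized to $|0\rangle^{\otimes n}$. Each operation is a single-qubit measurement or a gate on one or two fixed qubits, and it may depend on earlier outcomes. A *path* $\gamma$ lists the outcomes obtained so far. On path $\gamma$, the next operation is given by operators $K^\gamma_m$ with

$$\sum_m K_m^{\gamma\dagger}K_m^\gamma=I. \tag{1}$$

A gate has a single value of $m$. Resets and weak measurements fit this definition. Our error bounds use no property of the operations other than (1).

**Definition III.2 (Exact branches).** Set $\Psi_\emptyset=|0\rangle^{\otimes n}$ and $\Psi_{\gamma m}=K_m^\gamma\Psi_\gamma$. Path $\gamma$ has probability $p_\gamma=\|\Psi_\gamma\|^2$ and state $\psi_\gamma=\Psi_\gamma/\sqrt{p_\gamma}$. The output of the circuit is

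$$\rho=\sum_\gamma|\gamma\rangle\langle\gamma|\otimes|\Psi_\gamma\rangle\langle\Psi_\gamma|,$$

where the sum runs over complete paths.

We measure accuracy by the fidelity $F(\rho,\tilde\rho)=\|\sqrt\rho\sqrt{\tilde\rho}\|_1^2$. The trace distance is at most $\sqrt{1-F}$, and it bounds the total variation distance between the path distributions.

### B. Tensor networks and compression schedules

We fix a tree of $O(n)$ tensors. Each tensor has $O(1)$ physical indices and at most $\Delta=O(1)$ bonds. An MPS has $\Delta=2$.

Removing an edge splits the qubits into two sets and turns a state into a matrix. Its singular values $\sigma_1\ge\sigma_2\ge\cdots$ are the Schmidt coefficients. We write $\langle A,B\rangle=\operatorname{tr}A^\dagger B$, use $\|\cdot\|_q$ for Schatten norms, and abbreviate $\|\cdot\|=\|\cdot\|_2$.

In the canonical form centered at an edge, the Schmidt coefficients appear as a diagonal matrix on that edge [4]. Changing them enlarges no other bond.

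**Definition III.3 (Schedule).** A schedule is a list of $T\ge1$ compressions, each specified by a position in the circuit and an edge. The *standard schedule* compresses, after each two-qubit gate, every edge on the route between its two qubits.

The standard schedule has $T=O(Ln)$. For nearest-neighbor gates on an MPS, $T$ is the number of two-qubit gates. Our error bounds hold for every schedule, including those that group gates into chunks.

### C. Schmidt tails and Rényi entropies

Fix a bond dimension $D\ge1$ and a reference rank $\chi\ge0$. For a unit vector $\psi$ and an edge, define

$$\varepsilon(\psi)=\sum_{i>\chi}\sigma_i^2,\qquad S_\alpha(\psi)=\frac{1}{1-\alpha}\ln\sum_i\sigma_i^{2\alpha},$$

$$\nu(\psi)=\min_{1/2\le\alpha\le1}\ (D+1)^{-\frac{1-\alpha}{\alpha}}\Big(\sum_{i>\chi}\sigma_i^{2\alpha}\Big)^{1/\alpha}.$$

For $\alpha\in[\frac12,1)$, these satisfy

$$\nu(\psi)\le\varepsilon(\psi)\le1,\qquad \nu(\psi)\le\Big(\frac{e^{S_\alpha(\psi)}}{D+1}\Big)^{\frac{1-\alpha}{\alpha}}. \tag{2}$$

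**Definition III.4 (Total tails).** Set

$$\bar\varepsilon=\sum_{t=1}^T\sum_\gamma p_\gamma\,\varepsilon(\psi_\gamma),\qquad \bar\nu=\sum_{t=1}^T\sum_\gamma p_\gamma\,\nu(\psi_\gamma).$$

The $t$-th term uses the exact branches at the position and edge of compression $t$. Paths with $p_\gamma=0$ contribute zero.

Both totals are defined by the exact circuit. The simulator does not need to know them or $\chi$.

## IV. Method

We describe the compression step (Sec. IV-A) and the two simulation workflows (Sec. IV-B). We then analyze correctness (Sec. IV-C) and complexity (Sec. IV-D).

### A. Compression by shrinkage

Let $z=\sum_i\sigma_iu_iv_i^\dagger$ be an SVD at the chosen edge. Put $\tau=\sigma_{D+1}$, with $\tau=0$ if $z$ has rank at most $D$. Define

$$\operatorname{Shrink}(z)=\sum_{i\le D}\sqrt{\sigma_i^2-\tau^2}\;u_iv_i^\dagger .$$

This map has the same cost as SVD truncation, and it commutes with multiplication by scalars.

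Write $x=\operatorname{Shrink}(z)$ and $d=z-x$. The lost weight is

$$w=\|z\|^2-\|x\|^2=\sum_i\min\{\sigma_i^2,\tau^2\}.$$

The matrices $x$ and $d$ share the singular vectors of $z$. Their coefficients $x_i,d_i\ge0$ satisfy $d_i^2+2x_id_i=\min\{\sigma_i^2,\tau^2\}$. Hence

$$\|d\|^2\le w,\qquad xd^\dagger\succeq0,\qquad dd^\dagger+2xd^\dagger\preceq\tau^2I,\qquad \tau^2\le\frac{w}{D+1}. \tag{3}$$

The last inequality is the purpose of shrinking. It forces the lost weight to be spread over at least $D+1$ directions, so $d$ has small overlap with every weakly entangled state. It can fail for SVD truncation.

### B. Simulation workflow

*1) Single-path simulation.* A run keeps one normalized tensor network $\varphi$.

> **Algorithm 1: Single-path simulation**
>
> Set $\varphi\leftarrow|0\rangle^{\otimes n}$ and $\gamma\leftarrow\emptyset$. Process the operations and scheduled compressions in order.
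>
> - **Operation.** Draw $m$ with probability $\|K_m^\gamma\varphi\|^2$. Replace $\varphi$ by the normalization of $K_m^\gamma\varphi$, and append $m$ to $\gamma$.
> - **Compression.** Compute $x=\operatorname{Shrink}(\varphi)$ and $f=\|x\|^2$. With probability $1-f$, reject the run. Otherwise set $\varphi\leftarrow x/\sqrt f$.
>
> If the run was never rejected, return $(\gamma,\varphi)$.

Rejected runs are repeated. To describe the accepted runs, define vectors $\Phi_\gamma$ by the recursion of Definition III.2, with the extra update $\Phi_\gamma\leftarrow\operatorname{Shrink}(\Phi_\gamma)$ at each compression.

By induction, a run reaches path $\gamma$ without rejection with probability $\|\Phi_\gamma\|^2$, and it then holds $\Phi_\gamma/\|\Phi_\gamma\|$. The acceptance probability and the accepted output are therefore

$$Z=\sum_\gamma\|\Phi_\gamma\|^2,\qquad \tilde\rho=\frac1Z\sum_\gamma|\gamma\rangle\langle\gamma|\otimes|\Phi_\gamma\rangle\langle\Phi_\gamma| .$$

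Rejection lets us analyze unnormalized vectors, so we never divide by a small branch probability.

*2) Multi-path simulation.* Place $M$ tokens on the initial branch. At a measurement, send each token independently to a child branch according to the outcome probabilities. At a compression, retain each token independently with probability $f$. Delete branches that have no tokens.

At most $M$ branches are stored, and common prefixes are computed once. The tokens behave exactly as $M$ independent runs of Algorithm 1.

### C. Correctness

The main estimate compares one compression with an arbitrary reference vector.

**Lemma 1.** Let $z,x,w$ be as in Sec. IV-A and set $\mu=\chi/(D+1)$. Let $y=\sqrt p\,\psi$, where $p\ge0$ and $\|\psi\|=1$. For all $\eta\in(0,1]$ and $\lambda>0$,

$$\|y-x\|^2+w\ \le\ \|y-z\|^2+\eta\|y-x\|^2+\Big(\frac\mu\eta+\lambda\Big)w+\frac{p\,\nu(\psi)}{\lambda}.$$

*Proof.* Expanding the squares gives

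$$\|y-x\|^2+w=\|y-z\|^2+2\operatorname{Re}\langle y,d\rangle. \tag{4}$$

Let $P$ project onto $\chi$ leading left singular vectors of $y$, or all of them if there are fewer. Write $y=Py+y_\perp$.

For the first part, (3) and $\eta\le1$ give

$$\begin{aligned}
2\operatorname{Re}\langle Py,d\rangle
&=2\operatorname{Re}\langle P(y-x),Pd\rangle+2\operatorname{tr}(Pxd^\dagger)\\
&\le\eta\|y-x\|^2+\eta^{-1}\operatorname{tr}\big(P(dd^\dagger+2xd^\dagger)\big)\\
&\le\eta\|y-x\|^2+\chi\tau^2/\eta\\
&\le\eta\|y-x\|^2+\mu w/\eta .
\end{aligned}$$

For the second part, take $\alpha\in[\frac12,1]$. Let $q\in[2,\infty]$ be the exponent conjugate to $2\alpha$, so that $1-2/q=(1-\alpha)/\alpha$. By (3), $\|d\|_2^2\le w$ and $\|d\|_\infty^2\le w/(D+1)$. Therefore

$$\|d\|_q\le\|d\|_2^{2/q}\,\|d\|_\infty^{1-2/q}\le\sqrt w\,(D+1)^{-\frac{1-\alpha}{2\alpha}} .$$

The singular values of $y_\perp$ are $\sqrt p\,\sigma_i(\psi)$ for $i>\chi$. Apply Hölder's inequality $|\langle y_\perp,d\rangle|\le\|y_\perp\|_{2\alpha}\|d\|_q$ and minimize over $\alpha$. This gives

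$$2|\langle y_\perp,d\rangle|\le2\sqrt{w\,p\,\nu(\psi)}\le\lambda w+p\,\nu(\psi)/\lambda .$$

Substituting both bounds into (4) proves the lemma. ∎

**Theorem 1.** Consider any dynamic circuit, tree and schedule. Suppose that

$$s=\sqrt{\frac{T\chi}{D+1}}<1,\qquad B=\frac{\bar\nu}{(1-s)^2}<1 .$$

Then $Z>0$, and Algorithm 1 satisfies

1. $1-F(\rho,\tilde\rho)\le B$;
2. $1-Z\le 4B/(1-s)$;
3. $1-F(\rho,\tilde\rho)\le T(1-Z)$.

*Proof.* Just after compression $t$, set

$$E_t=\sum_\gamma\|\Psi_\gamma-\Phi_\gamma\|^2,\qquad W_t=1-\sum_\gamma\|\Phi_\gamma\|^2 .$$

Let $E_0=W_0=0$ and $E_*=\max_tE_t$. On each path, the exact and simulated evolutions apply the same operators $K_m^\gamma$. By (1), gates and measurements change neither sum. The final values are thus $E_T$ and $W_T=1-Z$.

Apply Lemma 1 with $y=\Psi_\gamma$ and $z=\Phi_\gamma$. Summing over paths and over the first $t$ compressions gives

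$$E_t+W_t\le\eta TE_*+\Big(\frac\mu\eta+\lambda\Big)W_t+\frac{\bar\nu}{\lambda}.$$

Choose $\eta=s/T$, so that $\eta T=\mu/\eta=s$. If $\chi=0$, let $\eta\to0$ instead. In both cases,

$$E_t+(1-s-\lambda)W_t\le sE_*+\bar\nu/\lambda. \tag{5}$$

Taking $\lambda=1-s$ and maximizing over $t$ gives $E_*\le B$. Taking $\lambda=(1-s)/2$ gives

$$\tfrac12(1-s)W_T\le sB+2(1-s)B\le2B,$$

which is statement 2.

Now form the direct sums $\Psi=\bigoplus_\gamma\Psi_\gamma$ and $\Phi=\bigoplus_\gamma\Phi_\gamma$ over complete paths. Since $\|\Psi\|=1$ and $\|\Psi-\Phi\|^2=E_T<1$, we have $Z>0$. The block structure of $\rho$ and $\tilde\rho$ gives

$$F(\rho,\tilde\rho)=\frac1Z\Big(\sum_\gamma|\langle\Psi_\gamma,\Phi_\gamma\rangle|\Big)^2\ge\frac{|\langle\Psi,\Phi\rangle|^2}{\|\Phi\|^2}.$$

One minus the last expression is the squared distance from $\Psi$ to the complex line through $\Phi$. Hence

$$1-F(\rho,\tilde\rho)\le E_T, \tag{6}$$

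which proves statement 1.

Finally, $\|d\|^2\le w$ and the triangle inequality give $\sqrt{E_t}\le\sqrt{E_{t-1}}+\sqrt{W_t-W_{t-1}}$. Summing and applying Cauchy–Schwarz yields $E_T\le TW_T$. With (6), this proves statement 3. ∎

Statement 3 is the usual a posteriori bound, as in [7], expressed through the observable rejection rate. Statement 2 guarantees that this rate is small whenever the exact tails are small.

The next two corollaries follow from (2). We state them for the case in which the displayed bound is below one.

**Corollary 1 (Approximately low rank).** If $D+1>T\chi$, then

$$1-F(\rho,\tilde\rho)\le\frac{\bar\varepsilon}{\big(1-\sqrt{T\chi/(D+1)}\big)^2}.$$

In particular, $D+1\ge4T\chi$ gives infidelity at most $4\bar\varepsilon$.

The coefficient of $\bar\varepsilon$ tends to one as $D/(T\chi)\to\infty$. This limit cannot be lowered: a single compression loses almost all of a tail that is spread evenly over many more than $D$ coefficients.

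**Corollary 2 (Low entropy).** Let $\alpha\in[\frac12,1)$. Suppose that $\sum_\gamma p_\gamma e^{S_\alpha(\psi_\gamma)}\le R$ at every scheduled compression. Then

$$1-F(\rho,\tilde\rho)\le T\Big(\frac{R}{D+1}\Big)^{\frac{1-\alpha}{\alpha}}. \tag{7}$$

*Proof.* Take $\chi=0$, so that $s=0$ and $B=\bar\nu$. Apply (2) and Jensen's inequality, using $(1-\alpha)/\alpha\le1$. ∎

Up to a factor depending only on $\alpha$, each of the $T$ terms in (7) is the bound of [5] for truncating a *known* exact state once. Rare, highly entangled branches can also be excluded from the hypothesis. Since $\nu\le1$, excluding paths of total probability $\beta$ at each compression adds at most $T\beta$ to (7).

Ordinary truncation also admits a guarantee, at a larger bond dimension.

**Theorem 2.** Replace $\operatorname{Shrink}$ in Algorithm 1 by SVD truncation to rank $D>\chi\ge1$. Put $\kappa=\sqrt{\chi/(D-\chi)}$ and suppose that $2\kappa T<1$. Then

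$$1-F(\rho,\tilde\rho)\le\frac{(1+\kappa)\,\bar\varepsilon}{1-2\kappa T},$$

provided the right side is below one. In particular, $D=(16T^2+1)\chi$ gives infidelity at most $\frac52\bar\varepsilon$.

*Proof.* Use the notation of Lemma 1, with $x$ now the truncated SVD of $z$. Then $xd^\dagger=0$, $\|d\|^2=w$ and $\|d\|_\infty=\tau$.

The first $D$ singular values of $x$ are at least $\tau$, and $Px$ has rank at most $\chi$. The Eckart–Young theorem gives $\|(I-P)x\|^2\ge(D-\chi)\tau^2$. Set $a=\|P(y-x)\|$ and $b=\|(I-P)(y-x)\|$. Then

$$\|Pd\|\le\sqrt\chi\,\tau\le\kappa\|(I-P)x\|\le\kappa\,(b+\|y_\perp\|).$$

It follows that

$$2\operatorname{Re}\langle Py,d\rangle\le2\kappa a\,(b+\|y_\perp\|)\le2\kappa\|y-x\|^2+\kappa\|y_\perp\|^2 .$$

Also, $2\operatorname{Re}\langle y_\perp,d\rangle\le\|y_\perp\|^2+w$. Identity (4) now gives

$$\|y-x\|^2\le\|y-z\|^2+2\kappa\|y-x\|^2+(1+\kappa)\,p\,\varepsilon(\psi).$$

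Summing as in Theorem 1 yields $E_*\le2\kappa TE_*+(1+\kappa)\bar\varepsilon$. Conclude with (6). ∎

The multi-path workflow inherits the guarantee of Theorem 1.

**Proposition 1.** Assume the hypotheses of Theorem 1. Let $O=\sum_\gamma|\gamma\rangle\langle\gamma|\otimes O_\gamma$ be an observable with $\|O\|_\infty\le1$. The number $M'$ of surviving tokens is binomial with parameters $M$ and $Z$. Given $M'\ge1$, the average of $\langle\varphi|O_\gamma|\varphi\rangle$ over surviving tokens estimates $\operatorname{tr}(O\rho)$ with root-mean-square error at most

$$2\sqrt B+1/\sqrt{M'}.$$

*Proof.* The survivors are independent accepted runs. Each contributes a value in $[-1,1]$ with mean $\operatorname{tr}(O\tilde\rho)$, so the variance of their average is at most $1/M'$. The bias is at most $\|\rho-\tilde\rho\|_1\le2\sqrt B$. ∎

### D. Complexity

We count arithmetic operations, with QR and singular value decompositions at their usual cost. We exclude the cost of evaluating classical conditions.

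A two-qubit gate is a sum of at most four product operators. Under the standard schedule, no bond therefore exceeds $4D$. Restoring canonical form and sweeping along a route take $O(n)$ decompositions, each of cost $O(D^{\Delta+1})$. Measurements enlarge no bond. One run thus costs $O(LnD^{\Delta+1})$, which is $O(LnD^3)$ for an MPS.

**Corollary 3 (Efficient simulation).** Fix $\alpha\in(0,1)$ and put $a=\min\{1,(1-\alpha)/\alpha\}$. Suppose that $\sum_\gamma p_\gamma e^{S_\alpha(\psi_\gamma)}\le R$ at every edge after every operation. For $\delta\in(0,1]$, use the standard schedule with

$$D=\big\lceil R\,(8T/\delta^2)^{1/a}\big\rceil .$$

Repeating Algorithm 1 until acceptance produces an output within trace distance $\delta$ of $\rho$, at expected cost $O(LnD^{\Delta+1})$. In particular, if $S_\alpha=O(\log n)$ throughout the circuit, the cost is polynomial in $n$, $L$ and $1/\delta$.

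*Proof.* If $\alpha<\frac12$, use $S_{1/2}\le S_\alpha$. The proof of Corollary 2 then gives $B\le\delta^2/8$ with $s=0$. By Theorem 1, the trace distance is at most $\delta$ and $Z\ge\frac12$. ∎

By [6], no such polynomial-time simulation exists for $\alpha\ge1$ unless $\mathrm{BPP}=\mathrm{BQP}$. Under that assumption, the range of $\alpha$ is complete.

Rounding errors are not amplified in this analysis. A perturbation of $\Phi$ of norm $\xi\le1$, before or after a step, changes $E_t$ and $W_t$ by $O(\xi)$. These changes enter (5) additively, so inverse-polynomial backward error per step suffices.

## V. Evaluation

We evaluate the method on explicit circuit families. They establish the optimal bond dimension (Sec. V-A), identify a threshold at $\alpha=1/2$ (Sec. V-B), give a checkable entropy condition (Sec. V-C), and compare pruning rules (Sec. V-D).

### A. Worst-case circuits for compression

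Consider two tensors joined by one edge, each holding $\lceil\log_2(2D+1)\rceil$ qubits. The circuit consists of $T$ unitary chunks, each followed by a compression. Any chunk on these qubits decomposes into $\operatorname{poly}(D)$ gates.

A *compression rule* is a deterministic procedure that returns a unit vector of Schmidt rank at most $D$. It may depend on $D$, $\chi$, $T$ and all states handed to it so far, but it does not see the gates. Normalized shrinkage is such a rule. So is exact overlap maximization, the objective of the DMRG step in [1], [2], which on this network is normalized SVD truncation.

**Theorem 3.** Let $2\le\chi\le D$, $D\ge3$ and $0<\epsilon\le\frac13$.

(a) For every compression rule, some circuit has $\bar\varepsilon\le\epsilon$ and final infidelity at least

$$\min\Big\{1-\frac1\chi,\ \ \frac\epsilon2\Big(1+\frac{\chi-1}{D-1}\Big)^{T-1}\Big\}.$$

(b) For every maximum-overlap rule, some circuit has $\bar\varepsilon\le\epsilon$ and final infidelity at least

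$$\min\Big\{\frac13,\ \ \frac\epsilon2\Big(1+\frac13\sqrt{\frac{\chi-1}{D-1}}\Big)^{T-1}\Big\}.$$

In both cases, the exact state has Schmidt rank at most $\chi$ after every chunk except the first.

*Proof.* We view states as matrices in a basis $e_0,e_1,\dots$. Write $\Pi_V$ for the projector onto a subspace $V$, and set $\Pi_0=e_0e_0^\dagger$. Put

$$k=\chi-1,\qquad N=D-1+k,\qquad H=\operatorname{span}(e_1,\dots,e_N).$$

Let $\delta_t$ be the infidelity after compression $t$.

The first chunk prepares

$$\sqrt{1-\epsilon}\,\Pi_0+\sqrt{\frac{\epsilon}{2D}}\sum_{i=1}^{2D}e_ie_i^\dagger .$$

Its tail is at most $\epsilon$. The smallest infidelity at rank $D$ is $\epsilon(D+1)/(2D)$, which lies in $[\epsilon/2,\epsilon]$. Thus $\delta_1\ge\epsilon/2$. Later exact states will have rank at most $\chi$, so $\bar\varepsilon\le\epsilon$.

For the later chunks, recall that two pairs of vectors with the same Gram matrix are related by a unitary. Take any unit vectors $\psi,\varphi$ with $1-|\langle\psi,\varphi\rangle|^2=\delta_{t-1}$. Some chunk maps the simulated state to $\varphi$ and the exact state to $\psi$, up to a phase on $\psi$. We first fix $\varphi$, which determines the output $X$ of the rule. We then choose $\psi$, and finally the chunk.

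*Part (a).* Let $\Lambda=N/(D-1)$, and choose $\beta\in[0,\pi/2)$ with

$$\sin^2\beta=\min\{\Lambda\delta_{t-1},\ k/(k+1)\}.$$

For a $k$-dimensional subspace $V\subseteq H$, consider

$$\varphi=\cos\theta\,\Pi_0+\frac{\sin\theta}{\sqrt N}\,\Pi_H,\qquad \psi=\cos\beta\,\Pi_0+\frac{\sin\beta}{\sqrt k}\,\Pi_V .$$

Their overlap is $\cos\beta\cos\theta+\sqrt{k/N}\,\sin\beta\sin\theta$, independently of $V$. As $\theta$ varies, its square takes every value in $[0,\,1-\sin^2\beta/\Lambda]$. This interval contains $1-\delta_{t-1}$, so we can fix $\theta$ to give the required infidelity.

The output $X$ has rank at most $D$, while $\mathbb Ce_0\oplus H$ has dimension $D+k$. That space therefore contains a $k$-dimensional subspace $K\subseteq\ker X$. Choose $V\subseteq H$ of dimension $k$ containing the projection of $K$ onto $H$.

The space $V'=\mathbb Ce_0\oplus V$ has dimension $k+1$ and contains $K$. Hence $X\Pi_{V'}$ has rank at most one, and $\|X\Pi_{V'}\|_1\le1$. Since $\sin^2\beta\le k/(k+1)$, we have $\|\psi\|_\infty=\cos\beta$. Thus

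$$|\langle\psi,X\rangle|=|\langle\psi,X\Pi_{V'}\rangle|\le\cos\beta .$$

This gives $\delta_t\ge\min\{\Lambda\delta_{t-1},\,1-1/\chi\}$, and (a) follows by induction.

*Part (b).* Put $c=\sqrt{k/(D-1)}\le1$. For $u\in(0,1]$, take

$$\varphi\propto\Pi_0+\frac{u}{\sqrt{D-1}}\,\Pi_H .$$

The coefficient of $\Pi_0$ is strictly the largest. A maximum-overlap rule therefore retains $\Pi_0$ and a $(D-1)$-dimensional subspace $V^\perp\subseteq H$. Let $V$ be its $k$-dimensional orthogonal complement in $H$, and take $\psi\propto\Pi_0+u\,\Pi_V/\sqrt k$.

In the orthonormal triple $\Pi_0$, $\Pi_V/\sqrt k$, $\Pi_{V^\perp}/\sqrt{D-1}$, the three states are

$$\varphi\propto(1,cu,u),\qquad X\propto(1,0,u),\qquad\psi\propto(1,u,0).$$

The infidelities before and after compression are respectively

$$h(u)=\frac{u^2\,(2-2c+c^2+u^2)}{(1+u^2)\,\big(1+(1+c^2)u^2\big)},\qquad g(u)=\frac{u^2\,(2+u^2)}{(1+u^2)^2}.$$

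We have $h(0)=0$. Also $h(1)\ge\frac13$, since this is equivalent to $(1-c)(5-c)\ge0$. Whenever $\delta_{t-1}\le\frac13$, we can thus choose $u$ with $h(u)=\delta_{t-1}$. Then

$$\frac{\delta_t}{\delta_{t-1}}=\frac{g(u)}{h(u)}\ge\frac{2+u^2}{2+u^2-c(2-c)}\ge\frac{3}{3-c}\ge1+\frac c3 .$$

This construction applies at $t=2$, because $\delta_1\le\epsilon\le\frac13$. Once the infidelity exceeds $\frac13$, use identity chunks, which leave both states unchanged. This proves (b). ∎

Suppose that a rule guarantees infidelity at most $C\bar\varepsilon$ for a fixed constant $C$. Taking $\epsilon$ small shows that the exponential factors in Theorem 3 are at most $2C$. Together with Corollary 1 and Theorem 2, this determines the required bond dimension for $\chi\ge2$ and $T\ge2$.

| Compression rule | Sufficient $D$ | Necessary $D$ |
|---|---|---|
| SVD truncation (maximum overlap at one edge) | $(16T^2+1)\chi$ | $\Omega(T^2\chi)$ |
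| Shrinkage | $4T\chi$ | $\Omega(T\chi)$, for every rule |

For example, take $\chi=2$ and $D=\lceil T^{3/2}\rceil$. Shrinkage has infidelity $(1+o(1))\bar\varepsilon$ or less on every circuit. Maximum-overlap compression has infidelity at least $\frac13$ on some circuit with $\bar\varepsilon\le e^{-\Omega(T^{1/4})}$.

### B. The threshold at order one half

Bound (7) arises by summing $(e^{S_\alpha}/(D+1))^a$ over the compressions, with $a=(1-\alpha)/\alpha$. For $\alpha<\frac12$, no compression rule has infidelity bounded by a constant multiple of this sum.

To see this, note that now $a>1$. Apply Theorem 3(a) for large $T$ with

$$D=T+1,\qquad\chi=1+\lceil4\ln T\rceil,\qquad\epsilon=1/T.$$

Since $1+v\ge e^{v/2}$ on $[0,1]$, the exponential factor is at least $e^{(\chi-1)/4}\ge T$. The final infidelity is therefore at least $\frac12$.

The first exact state contributes at most

$$2^{1/\alpha}\max\{1,(2D)^a\epsilon\}/(D+1)^a$$

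to the sum. The remaining states contribute at most $T(\chi/T)^a$ in total. Both quantities tend to zero. Thus $\alpha=\frac12$ is the smallest order at which the one-step entropy bounds can simply be added.

### C. Weakly entangling dynamic circuits

The hypothesis of Corollary 2 can sometimes be read from the circuit. Suppose that the two-qubit gates are Pauli rotations $e^{i\theta A\otimes A'}$. For each gate, take the largest $|\theta|$ over its classical choices. Suppose that these angles sum to at most $\Theta$ across every edge. Single-qubit gates, measurements and feedforward are unrestricted.

At a fixed edge, consider

$$Q=\sum_\gamma p_\gamma e^{S_{1/2}(\psi_\gamma)}=\sum_\gamma\|\Psi_\gamma\|_1^2,$$

which initially equals one. A rotation across the edge multiplies $Q$ by at most $(|\cos\theta|+|\sin\theta|)^2\le e^{2|\theta|}$. An operation on one side cannot increase $Q$. Indeed, for $\Psi_\gamma=\sum_i\sigma_iu_iv_i^\dagger$, Minkowski's inequality and (1) give

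$$\Big(\sum_m\|K_m^\gamma\Psi_\gamma\|_1^2\Big)^{1/2}\le\sum_i\sigma_i\Big(\sum_m\|K_m^\gamma u_i\|^2\Big)^{1/2}=\|\Psi_\gamma\|_1 .$$

Corollary 2 therefore gives infidelity at most $Te^{2\Theta}/(D+1)$. For $\Theta=O(\log n)$ the simulation is polynomial, although both the exact Schmidt ranks and the number of branches can be exponential. This special case is the dynamic-circuit counterpart of the regime treated in [9].

### D. Branch pruning

Repeat the following $r$ times on one qubit: prepare $\sqrt{2/3}\,|0\rangle+\sqrt{1/3}\,|1\rangle$, measure, and reset. The expected fraction of outcomes equal to $1$ is $\frac13$. No compression error occurs.

Suppose that we keep the $M$ most probable paths after each measurement, as in [1]. Changing an outcome from $1$ to $0$ doubles the probability of a path. By induction on the number of measurements, the retained set is closed under such changes. A retained path with $j$ ones therefore forces $M\ge2^j$.

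The estimated fraction is then at most $(\log_2M)/r$, whether or not the retained weights are renormalized. An error below $\frac16$ requires $M>2^{r/6}$. By Proposition 1, the token rule has root-mean-square error at most $1/\sqrt M$ for every $r$.

## VI. Conclusion

We gave a tensor network simulator for dynamic circuits whose accuracy is controlled by the exact branch states alone. Its infidelity accumulates linearly in their Schmidt tails. Its bond dimension is optimal up to a constant among deterministic compression rules, and is smaller by a factor of order $T$ than that of maximum-overlap compression. It runs in polynomial time whenever a Rényi entanglement entropy of fixed order below one stays logarithmic.

These are worst-case comparisons. A single shrinkage step loses more weight than SVD truncation, and we make no claim about which performs better on typical benchmarks. The lower bounds do not cover randomized rules or algorithms that inspect the gates. Extending them, and establishing the entropy hypothesis for specific families of monitored circuits, remain open problems.
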